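\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Extremes of the standardized Gaussian noise: a short proof]
{A short proof of the Gumbel limit for the standardized Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko proved that the maximum of the standardized Gaussian noise over all cubes, or over all rectangles, in a large $d$-dimensional box is asymptotically Gumbel, both on the lattice and in the continuum. We give one short, self-contained proof of all four results, with the same constants. It uses neither the extreme-value theory of locally stationary fields nor Poisson approximation. We compute the exponential moment of the maximum by a comparison inequality, and recover the tail from it by a monotonicity argument.
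\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $S_0,S_1,\ldots$ be a random walk with standard Gaussian steps. Siegmund and Venkatraman~\cite{SV} showed that the largest of the standardized increments $(S_j-S_i)/\sqrt{j-i}$, $0\le i<j\le n$, has a Gumbel limit law after normalization. Kabluchko treated the analogous problem for Brownian motion in~\cite{K1}, and extended both results to cubes and rectangles in any dimension $d$ in~\cite{K2}. The purpose of this note is to reprove the four theorems of~\cite{K2} by a simpler method.

The normalizing sequences are all of the form
\begin{equation}\label{eq:un}
u_n(\tau)=\sqrt{2d\log n}+\frac{\alpha\log(d\log n)+\log\beta+\tau}{\sqrt{2d\log n}},\qquad \tau\in\R.
\end{equation}
To describe the constants, let $B,B_1,B_1',B_2,B_2',\ldots$ be independent two-sided standard Brownian motions. For $S\subset\R^k$ write $S_\ka=S\cap\ka\Z^k$ if $\ka>0$, and $S_0=S$. For $\ka\ge0$ put
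\begin{align*}
F(\ka)&=\lim_{T\to\infty}\frac1T\,\E\exp\sup_{s\in[0,T]_\ka}\Big(B(s)-\frac s2\Big),\\
E_d(\ka)&=\lim_{T\to\infty}\frac1{T^{d+1}}\,\E\exp\sup_{(p,g)\in([0,T]^{d+1})_\ka}\ \sum_{i=1}^d\Big(B_i(p_i)+B_i'(p_i+g)-p_i-\frac g2\Big),
\end{align*}
and
$$
E_d=E_d(0),\qquad J_d=\int_0^\infty E_d\Big(\frac{2d}h\Big)\frac{dh}{h^{d+1}},\qquad G_d=\int_0^\infty F\Big(\frac{2d}h\Big)^2\frac{dh}{h^2}.
$$
Our proof also shows that the limits exist and that $E_d,J_d,G_d\in(0,\infty)$.

We begin with the lattice. Let $\xi_z$, $z\in\Z^d$, be independent standard Gaussian variables and $\SSS(A)=\sum_{z\in A}\xi_z$. A discrete rectangle is a product of $d$ nonempty intervals of integers, and it is a discrete cube if these have equal lengths. Let $\mathfrak C_n$ and $\mathfrak R_n$ be the families of discrete cubes and discrete rectangles in $\{1,\ldots,n\}^d$.

\begin{theorem}\label{th:dcube}
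Take $\alpha=\frac12$ and $\beta=(2d)^dJ_d/\sqrt\pi$ in~\eqref{eq:un}. Then, for all $\tau\in\R$,
$$
\lim_{n\to\infty}\P\Big[\max_{A\in\mathfrak C_n}\frac{\SSS(A)}{\sqrt{|A|}}\le u_n(\tau)\Big]=e^{-e^{-\tau}}.
$$
\end{theorem}

\begin{theorem}\label{th:drect}
Take $\alpha=d-\frac12$ and $\beta=2^{2d-1}d^dG_d^d/\sqrt\pi$ in~\eqref{eq:un}. Then, for all $\tau\in\R$,
$$
\lim_{n\to\infty}\P\Big[\max_{A\in\mathfrak R_n}\frac{\SSS(A)}{\sqrt{|A|}}\le u_n(\tau)\Big]=e^{-e^{-\tau}}.
$$
\end{theorem}

In the continuum, let $\W$ be Gaussian white noise on $\R^d$, in the version which is continuous on rectangles, and let $|A|$ denote volume. For fixed $a>0$, let $\mathcal C_n(a)$ and $\mathcal R_n(a)$ be the families of axis-parallel cubes and rectangles in $[0,n]^d$ with all sides of length at least $a$.

\begin{theorem}\label{th:ccube}
Take $\alpha=d+\frac12$ and $\beta=2^dE_d/(da^d\sqrt\pi)$ in~\eqref{eq:un}. Then, for all $\tau\in\R$,
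$$
\lim_{n\to\infty}\P\Big[\sup_{A\in\mathcal C_n(a)}\frac{\W(A)}{\sqrt{|A|}}\le u_n(\tau)\Big]=e^{-e^{-\tau}}.
$$
\end{theorem}

\begin{theorem}\label{th:crect}
Take $\alpha=2d-\frac12$ and $\beta=1/(2a^d\sqrt\pi)$ in~\eqref{eq:un}. Then, for all $\tau\in\R$,
$$
\lim_{n\to\infty}\P\Big[\sup_{A\in\mathcal R_n(a)}\frac{\W(A)}{\sqrt{|A|}}\le u_n(\tau)\Big]=e^{-e^{-\tau}}.
$$
\end{theorem}

The proofs in~\cite{K2} rest on the tail asymptotics of Chan and Lai~\cite{CL} for locally stationary fields, in a continuous and a lattice version, which extend the work of Pickands~\cite{P}. These are combined with the Poisson approximation of~\cite{AGG} and with a truncation argument for each family; for discrete rectangles this includes an induction on $d$. Sharpnack and Arias-Castro~\cite{SA} follow the same route. Siegmund and Yakir~\cite{SY} had earlier studied discrete rectangles by a change of measure.

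Our proof starts from the observation that $F$ and $E_d$ are defined by exponential moments of suprema. It is therefore natural to compute $\E e^{\theta M}$ rather than $\P[M>u]$, where $M$ is the supremum of the noise over a compact family of boxes. Suitably normalized, this moment is a monotone function of the variances of the increments. One inequality thus compares the noise with sums of Brownian motions, and gives both the exact constants and the bounds needed for very small, very large and thin boxes. We return to $\P[M>u]$ by using that its ratio to the Gaussian tail is monotone in $u$. No weak convergence of conditioned fields, chaining or concentration inequality is needed. The only outside tools are Gaussian integration by parts and textbook facts about Brownian motion.

Both monotonicity properties are known, and we include their proofs. The normalized exponential moment is the Wills functional; see Vitale~\cite{V}, and~\cite{DT} for the link with Pickands constants. Lemma~\ref{lem:comp} is due to Mourtada~\cite[Theorem~4.1]{M}; comparisons of this kind for Pickands constants appear in~\cite{D,DH}. The monotonicity in Lemma~\ref{lem:taub} goes back to Ylvisaker~\cite{Y} and Tsirelson~\cite{T}, and we use it in the form given in~\cite{CCK}. The dyadic cells and the rescaling of the lattice by $\log n$ are taken from~\cite{K2}. What we have not found in the literature is the use of the two monotonicity properties together to obtain exact tail asymptotics.

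Sections~\ref{sec:wills} and~\ref{sec:taub} concern general Gaussian fields. They are applied to the noise in Section~\ref{sec:noise}, and the theorems are proved in Section~\ref{sec:proofs}. We write $\varphi$ and $\bar\Phi$ for the standard normal density and tail, and $C$ for positive constants which depend only on $d$. A Jordan set is a bounded set whose boundary has volume zero.

\section{The Wills functional}\label{sec:wills}

For a centered Gaussian field $Z$ and a finite set $S$ of indices, let
$$
\HH(Z;S)=\E\max_{t\in S}\exp\Big(Z(t)-\frac12\Var Z(t)\Big),\qquad \HH(Z;\varnothing)=0.
$$
For infinite $S$ take the supremum over finite subsets. If $Z$ is continuous on $S\subset\R^k$, this amounts to replacing $\max$ by $\sup$. Clearly $\HH(Z;S)$ is increasing and subadditive in $S$, and is at most the cardinality of $S$. If $Z$ and $Z'$ are independent, then the functional of $(s,t)\mapsto Z(s)+Z'(t)$ on $S\times S'$ is the product $\HH(Z;S)\HH(Z';S')$.

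\begin{lemma}\label{lem:comp}
If $\Var(Z^0(s)-Z^0(t))\le\Var(Z^1(s)-Z^1(t))$ for all $s,t\in S$, then $\HH(Z^0;S)\le\HH(Z^1;S)$. In particular, $\HH$ depends only on the variances of the increments.
\end{lemma}

\begin{proof}
We may take $S$ finite and $Z^0,Z^1$ independent, with covariance matrices $c^0,c^1$. Put $\Delta=c^1-c^0$ and $Z^v=\sqrt{1-v}\,Z^0+\sqrt v\,Z^1$. For $\nu>1$ let $f(z)=(\sum_t e^{\nu z_t})^{1/\nu}$. Then $\sum_s\partial_sf=f$, hence $\sum_s\partial_s\partial_tf=\partial_tf$. Moreover $\partial_s\partial_tf=(1-\nu)f^{1-2\nu}e^{\nu(z_s+z_t)}\le0$ for $s\ne t$. Evaluate $f$ and its derivatives at the vector $(Z^v(t)-\frac12\Var Z^v(t))_{t\in S}$. Gaussian integration by parts gives, for $0<v<1$,
\begin{align*}
\frac d{dv}\E f&=\frac12\sum_{s,t}\Delta_{st}\,\E\,\partial_s\partial_tf-\frac12\sum_t\Delta_{tt}\,\E\,\partial_tf\\
&=-\frac14\sum_{s\ne t}(\Delta_{ss}+\Delta_{tt}-2\Delta_{st})\,\E\,\partial_s\partial_tf\ \ge\ 0.
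\end{align*}
As $\nu\to\infty$, $f(z)$ decreases to $\max_te^{z_t}$, and the claim follows.
\end{proof}

On well separated sets the functional is almost additive.

\begin{lemma}\label{lem:sep}
Suppose that $H_i=\HH(Z;S^i)<\infty$ for $1\le i\le r$, and that $\Var(Z(s)-Z(t))\ge\delta$ whenever $s\in S^i$, $t\in S^j$ and $i\ne j$. Then
$$
\HH\Big(Z;\bigcup_iS^i\Big)\ge\sum_iH_i-e^{-\delta/8}\sum_{i<j}H_iH_j.
$$
\end{lemma}

\begin{proof}
We may take the sets finite and nonempty. Let $M_i$ be the maximum whose expectation is $H_i$. Then
$$
\max_iM_i\ge\sum_iM_i-\sum_{i<j}\min(M_i,M_j)\ge\sum_iM_i-\sum_{i<j}\sqrt{M_iM_j}.
$$
The field $\bar Z(s,t)=\frac12(Z(s)+Z(t))$ satisfies
$$
\tfrac14\Var Z(s)+\tfrac14\Var Z(t)=\tfrac12\Var\bar Z(s,t)+\tfrac18\Var(Z(s)-Z(t)),
$$
so $\E\sqrt{M_iM_j}\le e^{-\delta/8}\HH(\bar Z;S^i\times S^j)$. The increments of $\bar Z$ have no larger variance than those of $Z(s)+Z'(t)$, where $Z'$ is an independent copy of $Z$. By Lemma~\ref{lem:comp}, $\HH(\bar Z;S^i\times S^j)\le H_iH_j$.
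\end{proof}

The only example that we have to compute is Brownian motion.

\begin{lemma}\label{lem:bm}
For $\ell,\ka\ge0$ let $b(\ell,\ka)=\HH(B;[0,\ell]_\ka)$. Then $b(\ell,0)\sim\ell/2$ as $\ell\to\infty$, and
$$
\frac{\ell}{4(1+\ka)}\le b(\ell,\ka)\le2+\frac{2\ell}{1+\ka}.
$$
\end{lemma}

\begin{proof}
Let $M$ be the maximum of the martingale $e_s=\exp(B(s)-s/2)$ on $[0,\ell]$. Optional stopping gives $y\,\P[M\ge y]=\E[e_\ell;M\ge y]$ for $y>1$. Integrating against $dy/y$ and using the Cameron--Martin formula, we get
$$
b(\ell,0)=1+\E[e_\ell\log M]=1+\E\max_{[0,\ell]}\big(B(s)+s/2\big).
$$
Since $\E\max_{[0,\ell]}B\le\sqrt\ell$, it follows that $1+\ell/2\le b(\ell,0)\le1+\ell/2+\sqrt\ell\le2+\ell$. This settles the case $\ka=0$.

For $\ka>0$ the upper bound follows from $b(\ell,\ka)\le\min(2+\ell,1+\ell/\ka)$. For the lower bound write $t=t'+t''$ with $t'\in\ka\Z$ and $t''\in[0,\ka)$, and compare $B(t)$ with $B_1(t')+B_2(t'')$. Lemma~\ref{lem:comp} gives $\ell/2\le b(\ell,0)\le b(\ell,\ka)\,b(\ka,0)\le(2+\ka)\,b(\ell,\ka)$.
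\end{proof}

\section{From exponential moments to excursion probabilities}\label{sec:taub}

The next lemma is a Tauberian statement. It says that $\HH(uX;S)$ is, up to a small change of $u$, the factor by which the excursion probability exceeds $\bar\Phi(u)$.

\begin{lemma}\label{lem:taub}
Let $X$ be a continuous, centered, unit-variance Gaussian field on $S\subset\R^k$, and let $Q(u)=\P[\sup_SX>u]/\bar\Phi(u)$.
\begin{enumerate}
\item[(a)] For $u\ge1$ we have $Q(u)\le3\,\HH(2uX;S)$.
\item[(b)] If $\HH(\theta X;S)\le c\,\theta^p$ for all $\theta\ge1$, where $c,p>0$, then as $u\to\infty$,
$$
\HH\big((u-\sqrt u)X;S\big)-o(1)\le Q(u)\le(1+o(1))\,\HH\big((u+\sqrt u)X;S\big).
$$
The $o(1)$ terms depend only on $u$, $c$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be standard Gaussian and $\eta$ an independent standard exponential variable. We first show that $Q$ is nondecreasing on $\R$. By monotone approximation we may take $S$ finite, and after deleting repeated variables the maximum is almost surely attained at a single point $t$. If $r_{st}$ denotes the correlation, the variables $X(s)-r_{st}X(t)$, $s\in S$, are independent of $X(t)$. Splitting according to the value of $t$, we obtain $\P[\max_SX>u]=\int_u^\infty G(x)\varphi(x)\,dx$, where
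$$
G(x)=\sum_{t\in S}\P\big[X(s)-r_{st}X(t)\le(1-r_{st})x\text{ for all }s\in S\big].
$$
Since $r_{st}\le1$, the function $G$ is nondecreasing. Hence so is $Q(u)=\E[G(\zeta)\mid\zeta>u]$.

Now let $S$ be general and $\theta>0$. The variable $\theta+\zeta-\eta/\theta$ has density
$$
\int_v^\infty\varphi(x-\theta)\,\theta e^{-\theta(x-v)}\,dx=\theta e^{\theta v-\theta^2/2}\,\bar\Phi(v),\qquad v\in\R.
$$
Consequently,
\begin{equation}\label{eq:key}
\HH(\theta X;S)=\int_\R\theta e^{\theta v-\theta^2/2}\,\P\big[\sup\nolimits_SX>v\big]\,dv=\E\,Q(\theta+\zeta-\eta/\theta).
\end{equation}
By monotonicity, the right-hand side is at least $Q(u)\,\P[\theta+\zeta-\eta/\theta\ge u]$. For $\theta=2u\ge2$ this probability is at least $\P[\zeta\ge0,\ \eta\le2]>1/3$, which proves~(a). For $\theta=u+\sqrt u$ it tends to $1$, which proves the upper bound in~(b).

Finally take $\theta=u-\sqrt u$ with $u>1$. The argument of $Q$ in~\eqref{eq:key} is at most $u$ if $\zeta\le\sqrt u$, and at most $2\zeta^2$ otherwise. By~(a),
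\[
\HH(\theta X;S)\le Q(u)+3c\,\E\big[(4\zeta^2)^p;\ \zeta>\sqrt u\big]=Q(u)+o(1).\qedhere
\]
\end{proof}

\section{Applications to the standardized Gaussian noise}\label{sec:noise}

We treat cubes and rectangles together. Let $m=1$ for cubes and $m=d$ for rectangles, and put $k=d+m$. When $m=1$ we use the convention $h_1=\dots=h_d=h$ for $h\in\R^m$. For $t=(x,h)$ in $D=\R^d\times(0,\infty)^m$ let
$$
A(t)=\prod_{i=1}^d[x_i,x_i+h_i],\qquad X(t)=\frac{\W(A(t))}{\sqrt{|A(t)|}}.
$$
We shall compare $X$ with the fields
$$
Y_h(p,g)=\sum_{i=1}^d\Big(B_i\Big(\frac{p_i}{h_i}\Big)+B_i'\Big(\frac{p_i+g_i}{h_i}\Big)\Big),\qquad(p,g)\in\R^d\times\R^m.
$$
They satisfy $\Var(Y_h(t)-Y_h(t'))=\gamma_h(t-t')$, where
$$
\gamma_h(p,g)=\sum_{i=1}^d\frac{|p_i|+|p_i+g_i|}{h_i}.
$$
Write $(\sigma_1(h),\ldots,\sigma_k(h))=(h_1,\ldots,h_d,h_1,\ldots,h_m)$ for the natural scales of the $k$ coordinates. The triangle inequality gives
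\begin{equation}\label{eq:norm}
\frac12\sum_{j=1}^k\frac{|t_j|}{\sigma_j(h)}\le\gamma_h(t)\le2d\sum_{j=1}^k\frac{|t_j|}{\sigma_j(h)},\qquad t\in\R^k.
\end{equation}
All our bounds are expressed through the weight
$$
\omega_\ka(h)=\prod_{j=1}^k\frac1{\ka+\sigma_j(h)},
$$
which equals $(\ka+h)^{-d-1}$ for cubes and $\prod_i(\ka+h_i)^{-2}$ for rectangles. It is integrable over $(a,\infty)^m$ whenever $\ka,a\ge0$ and $\ka+a>0$.

Let $t=(x,h)$, $t'=(x',h')$ and $\delta_i=|x_i-x_i'|+|x_i+h_i-x_i'-h_i'|$. The $i$-th sides of $A(t)$ and $A(t')$ overlap in length $\frac12(h_i+h_i'-\delta_i)_+$. Hence $\Var(X(t)-X(t'))=2(1-\prod_ir_i)$, where $r_i\in[0,1]$ and
$$
2(1-r_i)=\min\Big\{2,\ \frac{\delta_i-(\sqrt{h_i}-\sqrt{h_i'})^2}{\sqrt{h_ih_i'}}\Big\}.
$$
Note that $|h_i-h_i'|\le\delta_i$, and that $1-\prod_ir_i\le\sum_i(1-r_i)$, with asymptotic equality as all $r_i\to1$. Therefore
\begin{align}
\Var(X(t)-X(t'))&\le\gamma_s(t-t')&&\text{if $h_i,h_i'\ge s_i>0$ for all $i$},\label{eq:var1}\\
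\Var(X(t)-X(t'))&\sim\gamma_h(t-t')&&\text{as $t-t'\to0$},\label{eq:var2}
\end{align}
the latter uniformly on compact subsets of $D$.

We start with an upper bound which is valid at all scales. Partition $D$ into the \emph{cells}
$$
R=\prod_{i=1}^d[z_is_i,(z_i+1)s_i)\times\prod_{j=1}^m[s_j,2s_j),\qquad z\in\Z^d,\quad s_1,\ldots,s_m\in\{2^l:l\in\Z\}.
$$

\begin{lemma}\label{lem:cell}
For every cell $R$, every $\theta\ge1$ and every $q\ge0$,
$$
\HH(\theta X;R_q)\le C\theta^{2k}\int_R\omega_{q\theta^2}(h)\,dx\,dh.
$$
\end{lemma}

\begin{proof}
The edges of $R$ have lengths $\sigma_j=\sigma_j(s)$. We may assume $R_q\ne\varnothing$, which forces $q<2\sigma_j$ for all $j$. By~\eqref{eq:var1} and~\eqref{eq:norm}, the increments of $\theta X$ on $R$ have no larger variance than those of $\sum_jB_j(2d\theta^2t_j/\sigma_j)$. Lemmas~\ref{lem:comp} and~\ref{lem:bm} give
$$
\HH(\theta X;R_q)\le\prod_{j=1}^kb\Big(2d\theta^2,\frac{2d\theta^2q}{\sigma_j}\Big)\le\prod_{j=1}^k\Big(2+4d\,\frac{\theta^2\sigma_j}{\sigma_j+q\theta^2}\Big).
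$$
Each fraction in the last product is at least $1/3$, so the product is at most $C\theta^{2k}|R|\,\omega_{q\theta^2}(s)$. Finally, $\omega_{q\theta^2}(s)\le2^k\omega_{q\theta^2}(h)$ on $R$.
\end{proof}

Next we identify the constants.

\begin{lemma}\label{lem:const}
For $\ka\ge0$ and $h\in(0,\infty)^m$ there is a number $\Lambda_\ka(h)$ such that
\begin{equation}\label{eq:Lambda}
\lim_{T\to\infty}T^{-k}\,\HH(Y_h;(TK)_\ka)=|K|\,\Lambda_\ka(h)
\end{equation}
for every Jordan set $K\subset\R^k$. The function $\Lambda_\ka$ is nonincreasing in each variable and satisfies $C^{-1}\omega_\ka\le\Lambda_\ka\le C\omega_\ka$. The limits $F(\ka)$ and $E_d(\ka)$ exist, $F(0)=1/2$, and
\begin{equation}\label{eq:formula}
\Lambda_\ka(h)=\frac{E_d(\ka/h)}{h^{d+1}}\ \text{ for cubes},\qquad
\Lambda_\ka(h)=\prod_{i=1}^d\frac{F(\ka/h_i)^2}{h_i^2}\ \text{ for rectangles}.
\end{equation}
\end{lemma}

\begin{proof}
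The set function $w(S)=\HH(Y_h;S_\ka)$ is increasing and subadditive. By Lemma~\ref{lem:comp} it is invariant under translations by $(\R^k)_\ka$. With $\sigma_j=\sigma_j(h)$, the same lemma and~\eqref{eq:norm} give
\begin{equation}\label{eq:two}
\prod_{j=1}^kb\Big(\frac T{2\sigma_j},\frac\ka{2\sigma_j}\Big)\le w([0,T]^k)\le\prod_{j=1}^kb\Big(\frac{2dT}{\sigma_j},\frac{2d\ka}{\sigma_j}\Big).
\end{equation}
Let $\Lambda=\inf_LL^{-k}w([0,L)^k)<\infty$, where $L$ runs over $(0,\infty)_\ka$. For fixed $L$, the set $TK$ meets $(|K|+o(1))(T/L)^k$ cubes of the grid $L\Z^k$. Hence $\limsup T^{-k}w(TK)\le|K|\Lambda$. Now choose a cube $K'=[-c,c]^k$ containing $K$. The definition of $\Lambda$ gives $w(TK')\ge(2cT-2\ka)^k\Lambda$ for large $T$. Since $w(TK)\ge w(TK')-w(T(K'\setminus K))$, the upper bound applied to $K'\setminus K$ yields $\liminf T^{-k}w(TK)\ge|K|\Lambda$. This proves~\eqref{eq:Lambda}.

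Monotonicity follows from Lemma~\ref{lem:comp}, and the bounds by $\omega_\ka$ follow from~\eqref{eq:two} and Lemma~\ref{lem:bm}. For cubes, take $K=[0,1]^{d+1}$ and use $Y_h(t)=Y_1(t/h)$. For rectangles, take the set $K=\{(p,g):p,\ p+g\in[0,1]^d\}$, of volume one. The map $(p,g)\mapsto(p,p+g)$ preserves the lattice, so $w(TK)=\prod_ib(T/h_i,\ka/h_i)^2$. This gives the existence of $E_d(\ka)$ and $F(\ka)$ together with~\eqref{eq:formula}. The value of $F(0)$ comes from Lemma~\ref{lem:bm}.
\end{proof}

We can now derive the exact excursion probability. The following statement contains Propositions~1--4 of~\cite{K2}, which are deduced there from~\cite{CL}.

\begin{proposition}\label{prop:tail}
Let $K\subset D$ be a compact Jordan set. Let $u\to\infty$, and suppose that either $q=\ka=0$ or $qu^2\to\ka\in(0,\infty)$. Then
$$
\frac{\P[\sup_{K_q}X>u]}{u^{2k}\,\bar\Phi(u)}\longrightarrow\int_K\Lambda_\ka(h)\,dx\,dh.
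$$
\end{proposition}

\begin{proof}
Since $K$ meets finitely many cells, Lemma~\ref{lem:cell} with $q=0$ gives $\HH(\theta X;K)\le c\,\theta^{2k}$ for all $\theta\ge1$, with $c$ depending on $K$. Put $T=\ka/q$ if $\ka>0$ and $T=u^2$ otherwise. Then $T\sim u^2$, and multiplication by $T$ maps $S_q$ onto $(TS)_\ka$. By Lemma~\ref{lem:taub}(b), it is enough to show that $T^{-k}\HH(\theta X;K_q)$ converges to the integral whenever $\theta\sim u$.

Fix $\rho>1$. By~\eqref{eq:var2} we can partition $K$ into Jordan sets $K^1,\ldots,K^r$ so small that, for large $u$,
$$
\gamma_{\rho h}(Tt-Tt')\le\Var(\theta X(t)-\theta X(t'))\le\gamma_{h/\rho}(Tt-Tt')
$$
whenever $t$, $t'$ and $(x,h)$ lie in the same $K^i$. Let $S\subset K^i$ be a Jordan set. By Lemmas~\ref{lem:comp} and~\ref{lem:const}, every limit point of $T^{-k}\HH(\theta X;S_q)$ lies between $|S|\Lambda_\ka(\rho h)$ and $|S|\Lambda_\ka(h/\rho)$, for each $(x,h)\in S$. Averaging over $S$, it lies between
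$$
\int_S\Lambda_\ka(\rho h)\,dx\,dh\qquad\text{and}\qquad\int_S\Lambda_\ka(h/\rho)\,dx\,dh.
$$

We now sum over the pieces. For the upper bound take $S=K^i$ and use subadditivity. For the lower bound take compact Jordan sets $S^i\subset K^i$. They are disjoint, so $\Var(X(t)-X(t'))$ is bounded below by some $\delta>0$ when $t$ and $t'$ lie in different $S^i$. The error term in Lemma~\ref{lem:sep} is then at most $r^2c^2\theta^{4k}e^{-\delta\theta^2/8}$, which tends to $0$. Letting $|K^i\setminus S^i|\to0$, we see that every limit point of $T^{-k}\HH(\theta X;K_q)$ lies between
$$
\int_K\Lambda_\ka(\rho h)\,dx\,dh\qquad\text{and}\qquad\int_K\Lambda_\ka(h/\rho)\,dx\,dh.
$$
By Lemma~\ref{lem:const}, $\Lambda_\ka$ is a product of monotone functions of one variable. It is thus locally bounded and almost everywhere continuous, and it remains to let $\rho\downarrow1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

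\subsection{A common limit theorem}
Fix $\ka,a\ge0$ with $\ka+a>0$, and put
$$
D^N=\{t\in D:\ A(t)\subset[0,N]^d,\ h_i\ge a\text{ for all }i\},\qquad I=\int_{(a,\infty)^m}\Lambda_\ka(h)\,dh.
$$
By Lemma~\ref{lem:const}, $0<I<\infty$.

\begin{proposition}\label{prop:gumbel}
Let $u$ and $q$ be as in Proposition~\ref{prop:tail}, with $1/q\in\N$ if $\ka>0$. If $I\,N^du^{2k}\bar\Phi(u)\to\lambda\in(0,\infty)$, then
$$
\P\Big[\sup_{(D^N)_q}X\le u\Big]\longrightarrow e^{-\lambda}.
$$
\end{proposition}

\begin{proof}
Fix $L\in\N$. The probability is monotone in $N$, and rounding $N$ up or down to a multiple of $L$ preserves the hypothesis. So we may assume that $N/L\in\N$. We tile $[0,N]^d$ by cubes of side $L$, and first consider boxes which lie in one tile and are not too thin.

Let $K=\{t\in D^L:h_i\ge1/L\text{ for all }i\}$, a compact polytope. Then
$$
I_L:=\frac1{L^d}\int_K\Lambda_\ka(h)\,dx\,dh=\int_{(\max(a,1/L),\infty)^m}\Lambda_\ka(h)\prod_{i=1}^d\Big(1-\frac{h_i}L\Big)_+dh
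$$
increases to $I$ as $L\to\infty$. Let $U\subset D^N$ be the union of the translates $K+(Lz,0)$, $z\in\{0,\ldots,N/L-1\}^d$. These translations preserve the lattice, and different translates involve the noise in different tiles. The corresponding suprema are therefore independent and identically distributed. By Proposition~\ref{prop:tail},
\begin{equation}\label{eq:main}
\P\Big[\sup_{U_q}X\le u\Big]=\Big(1-\P\Big[\sup_{K_q}X>u\Big]\Big)^{(N/L)^d}\longrightarrow e^{-\lambda I_L/I}.
\end{equation}

To handle the other boxes, let $V$ be the union of the cells which meet $D^N\setminus U$. Given $(x,h)\in V$, choose $(x',h')\in D^N\setminus U$ in the same cell. For all $i$ we have $h_i'/2<h_i<2h_i'$ and $|x_i-x_i'|<\min(h_i,h_i')$. Also $x_i\ge0$, because $x_i'\ge0$. Thus $x\in[0,N]^d$ and $h\in(a/2,\infty)^m$. Since $(x',h')\notin U$, there is an $i$ such that either $h_i'<1/L$ or $[x_i',x_i'+h_i']$ meets $L\Z$. For this $i$, either $h_i<2/L$ or $x_i$ is within $3h_i$ of $L\Z$. Integrating first in $x$, we obtain $\int_V\omega_\ka(h)\,dx\,dh\le N^d\varepsilon_L$, where
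$$
\varepsilon_L=\int_{(a/2,\infty)^m}\omega_\ka(h)\min\Big\{1,\ \frac1L\sum_{i=1}^d\Big(\frac2{h_i}+6h_i\Big)\Big\}\,dh.
$$
By dominated convergence, $\varepsilon_L\to0$ as $L\to\infty$. Apply Lemma~\ref{lem:taub}(a) and Lemma~\ref{lem:cell} to each cell in $V$. Since $4qu^2\ge\ka$ for large $u$, we get
\begin{equation}\label{eq:rest}
\P\Big[\sup_{V_q}X>u\Big]\le Cu^{2k}\bar\Phi(u)\int_V\omega_\ka(h)\,dx\,dh\le CN^du^{2k}\bar\Phi(u)\,\varepsilon_L.
\end{equation}

As $U\subset D^N\subset U\cup V$, it follows from~\eqref{eq:main} and~\eqref{eq:rest} that all limit points of the probability in question are within $C\lambda\varepsilon_L/I$ of $e^{-\lambda I_L/I}$. Now let $L\to\infty$.
\end{proof}

It remains to check the normalizations. If $u=u_n(\tau)$ is given by~\eqref{eq:un}, then $u^2\sim2d\log n$, and $\bar\Phi(u)\sim\varphi(u)/u$ gives
\begin{equation}\label{eq:norming}
I\,n^du^{2k}\bar\Phi(u)\sim\frac{2^{k-1}I}{\beta\sqrt\pi}\,(d\log n)^{k-\alpha-1/2}\,e^{-\tau}.
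\end{equation}

\subsection{Proof of Theorems~\ref{th:ccube} and~\ref{th:crect}}
Take $q=\ka=0$ and $N=n$, so that $D^N$ parametrizes $\mathcal C_n(a)$ or $\mathcal R_n(a)$. By~\eqref{eq:norming}, Proposition~\ref{prop:gumbel} applies with $\lambda=e^{-\tau}$ if
$$
\alpha=k-\tfrac12,\qquad\beta=2^{k-1}I/\sqrt\pi.
$$
By~\eqref{eq:formula}, we have $k=d+1$ and $I=E_d/(da^d)$ for cubes, while $k=2d$ and $I=(4a)^{-d}$ for rectangles. This gives the stated values of $\alpha$ and $\beta$. \qed

\subsection{Proof of Theorems~\ref{th:dcube} and~\ref{th:drect}}
Take $q=1/\lfloor\log n\rfloor$, $\ka=2d$, $a=0$ and $N=qn$, and realize the array as $\xi_z=q^{-d/2}\,\W(qz+[-q,0]^d)$. If $A=\prod_i\{z_i+1,\ldots,z_i+l_i\}$, then $\SSS(A)/\sqrt{|A|}=X(qz,ql)$. In this way $(D^N)_q$ parametrizes $\mathfrak C_n$ or $\mathfrak R_n$. We have $qu^2\to\ka$ and $N^d\sim n^dd^d(d\log n)^{-d}$. By~\eqref{eq:norming}, Proposition~\ref{prop:gumbel} applies with $\lambda=e^{-\tau}$ if
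$$
\alpha=m-\tfrac12,\qquad\beta=2^{k-1}d^dI/\sqrt\pi.
$$
By~\eqref{eq:formula}, $I=J_d$ for cubes and $I=G_d^d$ for rectangles. This again gives the stated values of $\alpha$ and $\beta$. \qed

\end{document}
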